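\documentclass[11pt]{amsart}
\title{Realizable Classes in Grassmannians and the Hodge Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\begin{abstract}
We determine all triples $(k,n,r)$ for which the Hodge index theorem is the only obstruction to representing a multiple of an $r$-dimensional class in the Grassmannian $G(k,n)$ by an irreducible subvariety. In particular, we classify such classes in dimension 4 for every Grassmannian and in codimension 4 for $G(3,n)$. In large Grassmannians, further obstructions appear exactly from dimension 5 and codimension 4 on. We also show that complementing partitions fails to preserve realizability in every degree at least 4. This answers two questions of Coskun and Ross.
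\end{abstract}

\maketitle

\section{Introduction}

Write $G(k,n)$ for the variety of $k$-dimensional subspaces of $\CC^n$. Its cohomology has a basis of Schubert classes $\sigma_\lambda$ of codimension $|\lambda|$, and we denote by $\sigma^\lambda$ the dual Schubert class, of dimension $|\lambda|$. As in \cite{hhmww}, a class is \emph{realizable over $\ZZ$} if it is the class of an irreducible subvariety, and \emph{realizable over $\QQ$} if a positive rational multiple of it is.

The Hodge index theorem constrains these classes. Let $\nu$ be a nonnegative rational combination of Schubert classes of codimension $q$. We call $\nu$ \emph{Lorentzian} if, for every morphism $f:Z\to G(k,n)$ from an irreducible projective variety of dimension $q+2$, the quadratic form $D\mapsto\int_Z f^*\nu\cdot D^2$ on $N^1(Z)_\RR$ has at most one positive eigenvalue. Classes that are realizable over $\QQ$ are Lorentzian. This paper solves the converse problem.

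\begin{problem}\label{problem-main}
For which $k$, $n$ and $r$ is every $r$-dimensional Lorentzian class in $G(k,n)$ realizable over $\QQ$?
\end{problem}

Coskun and Ross \cite{CR} classified the realizable classes of dimension or codimension at most 3. Over $\QQ$, their answer is the single inequality $b^2\ge ac$, both for $a\sigma^3+b\sigma^{2,1}+c\sigma^{1,1,1}$ and for $a\sigma_3+b\sigma_{2,1}+c\sigma_{1,1,1}$. We first carry the classification to dimension 4. The coefficient of a partition that does not fit in the $k\times(n-k)$ box is understood to be zero.

\begin{theorem}[Theorem \ref{thm-dim4}]\label{thm-intro-dim4}
Let $a,b,c,d,e$ be nonnegative rational numbers, not all zero. The class
$$a\sigma^4+b\sigma^{3,1}+c\sigma^{2,2}+d\sigma^{2,1,1}+e\sigma^{1,1,1,1}$$
is realizable over $\QQ$ in $G(k,n)$ if and only if
$$b^2\ge a(c+d),\qquad d^2\ge e(b+c),\qquad bd\ge ae.$$
\end{theorem}

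Coskun and Ross asked whether exchanging $\sigma_\lambda$ and $\sigma^\lambda$ always preserves realizability over $\QQ$ \cite[Question 1.6]{CR}. It does not, because the inequalities in codimension 4 are different.

\begin{theorem}[Theorem \ref{thm-codim4} and Corollary \ref{cor-duality}]
A nonzero class $a\sigma_4+b\sigma_{3,1}+c\sigma_{2,2}+d\sigma_{2,1,1}$ with nonnegative rational coefficients is realizable over $\QQ$ if and only if $b^2\ge a\max(c,d)$. For all $r\ge4$, $k\ge3$ and $n\ge k+r$, the class
$$\sigma_r+\sigma_{r-1,1}+\sigma_{r-2,2}+\sigma_{r-2,1,1}$$
is realizable over $\QQ$ in $G(k,n)$, while $\sigma^r+\sigma^{r-1,1}+\sigma^{r-2,2}+\sigma^{r-2,1,1}$ is not.
\end{theorem}

Our main theorem is the complete solution of Problem \ref{problem-main}. Since $G(k,n)\cong G(n-k,n)$, we may take $k\le n-k$.

\begin{theorem}[\S\ref{sec-classification}]\label{thm-main}
Let $1\le k\le n-k$, and let $r,q\ge0$ satisfy $r+q=k(n-k)$. Every nonzero Lorentzian class of dimension $r$ and codimension $q$ in $G(k,n)$ is realizable over $\QQ$ if and only if one of the following holds:
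\begin{enumerate}
\item $k\le2$;
\item $r\le4$;
\item $q\le3$, or $k=3$ and $q=4$;
\item $(k,n)$ is $(3,7)$ or $(4,8)$, and $r=5$ or $q=5$.
\end{enumerate}
\end{theorem}

In \cite[Question 1.7]{CR}, Coskun and Ross ask whether realizability over $\QQ$ is detected by the signatures of certain intersection matrices, obtained by pulling a class back to products of Grassmannians. A Lorentzian class passes all of these tests (Lemma \ref{lem-lorentzian}). Hence the answer is negative in every codimension at least 4 and in every dimension at least 5. The first examples are
$$8\sigma_4+4\sigma_{3,1}+2\sigma_{2,2}+2\sigma_{2,1,1}+\sigma_{1,1,1,1}
\quad\text{and}\quad
8\sigma^5+8\sigma^{4,1}+6\sigma^{3,2}+2\sigma^{3,1,1}+3\sigma^{2,2,1}.$$
The second violates an explicit inequality (Proposition \ref{prop-threefold}), so it is not even a limit of realizable classes.

The fourfolds needed for Theorem \ref{thm-intro-dim4} are images of hypersurfaces
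$$p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$$
in $\PP^5$, where the $p_{ij}$ are forms of unequal degrees. Most of the obstructions come from equality in a Hodge index inequality. Equality produces an exceptional divisor, and this divisor forces the linear spaces in the family into special position.

\subsection*{Comparison with Other Works}

Besides dimension and codimension at most 3, the paper \cite{CR} treats $G(3,6)$ over $\ZZ$ and $G(2,n)$ over $\QQ$. Thus case (1) of Theorem \ref{thm-main} and the cases $r\le3$ and $q\le3$ are theirs, and so is the construction underlying Lemma \ref{lem-face}. Nader \cite{Nader} has studied orthogonal Grassmannians.

For products of projective spaces, we use realization theorems of Huh \cite{huh} and of Huang, Huh, Micha\l{}ek, Wang and Wang \cite{hhmww}. We also rely on a lemma of Grund, Huh, Micha\l{}ek, S\"uss and Wang \cite{ghmsw}. It was known that Lorentzian polynomials need not be volume polynomials \cite[Example 14]{huhICM}, and that volume and covolume polynomials differ \cite{huhsurvey}. Lemma \ref{lem-face} transports such examples to large Grassmannians, but Theorem \ref{thm-main} requires much smaller ones.

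Proposition \ref{prop-criterion} is a tool for checking that our examples are Lorentzian. It is modeled on results of Ross and Toma \cite{RT} for Schur classes and of Ross, S\"uss and Wannerer \cite{RSW} for dually Lorentzian polynomials. Its proof is a local-to-global argument in the style of \cite{Garland,BH}. The hypersurfaces above are related to the weighted Grassmannians of Corti and Reid \cite{CortiReid}.

\subsection*{Questions and Further Directions}

Outside the range of Theorem \ref{thm-main}, we show that new obstructions exist but do not determine all of them. The first case is the following.

\begin{question}
Which codimension 4 classes in $G(4,8)$ are realizable over $\QQ$? Is every Lorentzian class of codimension 4 a limit of realizable classes?
\end{question}

Our classifications are over $\QQ$. Over $\ZZ$ there are additional obstructions already for fourfolds in $G(3,7)$ with positive coefficients (Remark \ref{rem-integral}), and we do not classify these.

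\section{Preliminaries}\label{sec-prelim}

Varieties are complex, projective and irreducible. From now on, \emph{realizable} means zero or realizable over $\QQ$. We write $S$ for the tautological subbundle, so that $\sigma_\lambda$ is the Schur polynomial in the Chern roots of $S^*$. Projective bundles parameterize lines, and we often omit pullbacks from the notation.

The letter $M$ denotes a product of Grassmannians. Its Schubert classes $\sigma_\lambda$ and $\sigma^\lambda$ are indexed by tuples $\lambda$ of partitions, and $|\lambda|$ is the total number of boxes. The coefficients of $\nu=\sum a_\lambda\sigma^\lambda$ are the numbers $a_\lambda=\int\nu\cdot\sigma_\lambda$.

\subsection{Correspondences}
The next lemma combines Kleiman's transversality theorem \cite{Kleiman} with \cite[Lemma 2.1]{ghmsw}.

\begin{lemma}\label{lem-kleiman}
Let $Y\to M$ and $Z\to M$ be morphisms from varieties, and let $g$ be a general element of the product of general linear groups acting on $M$. Then $gY\times_MZ$ is empty or generically reduced of the expected dimension, and it represents the pullback of the diagonal of $M$. Its irreducible components are algebraically equivalent in $Y\times Z$. It is smooth if $Y$ and $Z$ are.
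\end{lemma}

We call any one of these components a \emph{general intersection} of $Y$ and $Z$. The intersection numbers on it of classes pulled back from $Y$ and $Z$ are the expected ones, divided by the number of components.

A \emph{correspondence} is a map $H^*(M,\QQ)\to H^*(M',\QQ)$ that is a positive rational multiple of $\nu\mapsto p_{2*}(p_1^*\nu\cdot[\Gamma])$ for a variety $\Gamma\subset M\times M'$. Examples are pullback and pushforward along the graph of a rational map, and multiplication by a nonzero realizable class. The transpose of a correspondence is a correspondence, and so is its product with an identity map. By Lemma \ref{lem-kleiman}, correspondences preserve realizability.

\subsection{Faces}
Write $k=k_1+\dots+k_s$ and $n=n_1+\dots+n_s$ with $0\le k_i\le n_i$, and let $M=\prod G(k_i,n_i)$. In the $k\times(n-k)$ box, arrange rectangles with $k_i$ rows and $n_i-k_i$ columns corner to corner, starting at the northeast corner and ending at the southwest corner. Rectangles may degenerate to segments. Let $\mu$ be the partition formed by the boxes northwest of this chain.

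For an index $\lambda=(\lambda^1,\dots,\lambda^s)$ on $M$, let $\mu*\lambda$ be the partition obtained from $\mu$ by placing $\lambda^i$ in the $i$th rectangle. We call $M$ a \emph{face} of $G(k,n)$ \emph{based at $\mu$}. Faces of products are defined factor by factor.

\begin{lemma}\label{lem-face}
The maps $\sigma_\lambda\mapsto\sigma_{\mu*\lambda}$ and $\sigma^\lambda\mapsto\sigma^{\mu*\lambda}$ are correspondences, and the transpose of each is a left inverse of the other.
\end{lemma}

\begin{proof}
Fix a flag $0=F_0\subset\dots\subset F_s=\CC^n$ with $\dim F_i/F_{i-1}=n_i$. Let $U$ be the set of $W$ with $\dim W\cap F_i=k_1+\dots+k_i$ for all $i$. Passing to associated graded spaces makes $U$ an affine bundle over $M$. The inverse image of a Schubert cell of class $\sigma_\lambda$ is a Schubert cell of class $\sigma_{\mu*\lambda}$, as in \cite[Theorem 4.6]{CR}.

The closure of the graph of $U\to M$ is a fiber bundle over $M$ with irreducible fibers, because the stabilizer of the flag acts transitively on $M$. It therefore induces the first map. Reversing the order of the factors rotates the box by a half turn and gives the second map. The last assertion holds because $\sigma_\lambda$ and $\sigma^\lambda$ are dual bases.
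\end{proof}

We call the correspondence $\sum a_\kappa\sigma^\kappa\mapsto\sum a_{\mu*\lambda}\sigma^\lambda$ \emph{restriction} to the face.

\subsection{Products of projective spaces}
We will use the following two results.

\begin{theorem}\label{thm-known}
Let $\nu$ be a class with nonnegative rational coefficients on a product of projective spaces.
\begin{enumerate}
\item \cite[Theorem 21]{huh} If there are two factors, then $\nu$ is realizable if and only if its coefficients form a log concave sequence with no internal zeros.
\item \cite[Theorem 1.8]{hhmww} If $\nu$ has dimension 2, then it is realizable if and only if the intersection matrix of the hyperplane classes on $\nu$ has at most one positive eigenvalue.
\end{enumerate}
\end{theorem}

\section{Lorentzian classes}\label{sec-lorentzian}

In this section, we establish the formal properties of Lorentzian classes and a test for recognizing them.

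\begin{definition}
A class $\nu$ of codimension $q$ on $M$ with nonnegative rational coefficients is \emph{Lorentzian} if, for every morphism $Z\to M$ from a variety of dimension $q+2$, the form $D\mapsto\int_Z\nu\cdot D^2$ on $N^1(Z)_\RR$ has at most one positive eigenvalue.
\end{definition}

\begin{lemma}\label{lem-lorentzian}
Realizable classes are Lorentzian, and correspondences preserve Lorentzian classes. In particular, a class on a face is realizable, or Lorentzian, if and only if its image under either map of Lemma \ref{lem-face} is.
\end{lemma}

\begin{proof}
If $\nu=[X]$, apply the Hodge index theorem to a resolution of a general intersection of $X$ and $Z$. If $\Gamma\subset M\times M'$ sends $\nu$ to $\nu'$ and $Z\to M'$ is given, let $Z'$ be a general intersection of $\Gamma$ and $Z$ over $M'$. Then $\int_Z\nu'D^2$ is a positive multiple of $\int_{Z'}\nu D^2$. In both cases the form is zero if the intersection is empty.
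\end{proof}

The matrices in \cite[Question 1.7]{CR} are intersection matrices on surface classes obtained from $\nu$ by a sequence of correspondences. They therefore have at most one positive eigenvalue when $\nu$ is Lorentzian.

\begin{corollary}\label{cor-two}
Every Lorentzian class on $\PP^i\times\PP^j$ is realizable.
\end{corollary}

\begin{proof}
Let $x,y$ be the hyperplane classes. Multiplying by a monomial in $x,y$ extracts any block of consecutive coefficients. Blocks of length three give log concavity. Multiplying by a power of $x+y$ turns a block $(a,0,\dots,0,c)$ into $(a,0,c)$, so there are no internal zeros. Now apply Theorem \ref{thm-known}(1).
\end{proof}

Write $\alpha\lessdot\lambda$ if $\lambda$ is obtained from $\alpha$ by adding one box. Given a chain $\mu\lessdot\alpha\lessdot\lambda$, let $\alpha'$ be the other index strictly between $\mu$ and $\lambda$ if there is one, and let $\alpha'=\alpha$ otherwise. For $\nu=\sum_{|\lambda|=r}a_\lambda\sigma^\lambda$ and $|\mu|=r-2$, define the quadratic form
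$$L_\mu(t)=\sum_{\mu\lessdot\alpha\lessdot\lambda}a_\lambda t_\alpha t_{\alpha'}.$$

There is a face based at $\mu$ with one nondegenerate rectangle for each $\alpha\gtrdot\mu$. Let $H_\alpha$ be the Pl\"ucker class of the corresponding factor. By Pieri's formula, $L_\mu(t)$ is the degree of $(\sum t_\alpha H_\alpha)^2$ on the restriction of $\nu$ to this face. Hence $L_\mu$ has at most one positive eigenvalue when $\nu$ is Lorentzian. We need a partial converse.

\begin{proposition}\label{prop-criterion}
Let $\nu=\sum_{|\lambda|=r}a_\lambda\sigma^\lambda$ be a rational class on $M$ with $r\ge2$ and all $a_\lambda>0$. If every $L_\mu$ has at most one positive eigenvalue, then $\nu$ is Lorentzian.
\end{proposition}

\begin{proof}
Let $Z\to M$ be as in the definition, let $A$ be very ample on $Z$, and write $\int$ for $\int_Z$. The letters $\lambda,\alpha,\mu$ denote indices of sizes $r,r-1,r-2$.

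We first reduce to the case where $\int\sigma^\lambda A^2>0$ and $w_\alpha:=\int\sigma^\alpha A>0$ for all $\lambda$ and $\alpha$. For $m\ge1$, choose a finite cover of $Z$ on which $A=mA_m$ with $A_m$ globally generated. For each factor $G(k,n)$ of $M$, the bundle $S^*\otimes A_m$ defines a morphism to some $G(k,N)$ with $N\ge n$. The graph of a linear projection $G(k,N)\dashrightarrow G(k,n)$ pulls $\sigma_\kappa$ back to $\sigma_\kappa$.

Taking general intersections with these graphs, we obtain a variety over $Z$ with a new map to $M$. Up to a common positive factor, its intersection numbers are those of $Z$ with every Chern root of $S^*$ increased by $A/m$. This substitution turns $\sigma_\kappa$ into a nonnegative combination of classes $\sigma_{\kappa'}A^j$ in which $A^{|\kappa|}$ has positive coefficient \cite[I.3, Example 10]{Macdonald}. So the required numbers are positive. As $m\to\infty$, the resulting forms on $N^1(Z)_\RR$ converge to the original one. This completes the reduction, and ampleness of $A$ is not used again.

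For each $\lambda$, consider the form
$$Q_\lambda(D,t)=\int\sigma^\lambda D^2+2\sum_{\alpha\lessdot\lambda}t_\alpha\int\sigma^\alpha D+\sum_{\mu\lessdot\alpha\lessdot\lambda}t_\alpha t_{\alpha'}\int\sigma^\mu.$$
Take the graph from Lemma \ref{lem-face} for the face based at the complement of $\lambda$ that has one factor for each $\alpha\lessdot\lambda$. Up to a positive constant, $Q_\lambda$ is the self-intersection of $D+\sum t_\alpha H_\alpha$ on a general intersection of this graph with $Z$. That intersection is a surface, so $Q_\lambda$ has at most one positive eigenvalue.

Suppose that $\int\nu DA=0$. It suffices to prove that $\int\nu D^2\le0$. Consider the connected graph with vertices the $\lambda$ and the $\alpha$, and with an edge of weight $a_\lambda w_\alpha$ whenever $\alpha\lessdot\lambda$. Every function with sum zero is in the image of its Laplacian. Hence there are real numbers $u_\lambda,u_\alpha$ with
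\begin{equation}\label{eq-laplace}
\sum_{\lambda\gtrdot\alpha}a_\lambda(u_\alpha-u_\lambda)=0\ \text{ for all }\alpha,\qquad
\sum_{\alpha\lessdot\lambda}w_\alpha(u_\lambda-u_\alpha)=\int\sigma^\lambda DA\ \text{ for all }\lambda.
\end{equation}
Set $t^\lambda_\alpha=u_\alpha-u_\lambda$. By the second equation, $(D,t^\lambda)$ is $Q_\lambda$-orthogonal to $(A,0)$. Since $Q_\lambda(A,0)>0$, we get $Q_\lambda(D,t^\lambda)\le0$. Multiply by $a_\lambda$ and sum. The middle terms cancel by the first equation, leaving
$$\int\nu D^2+\sum_\mu\big\langle(u_\alpha-u_\lambda)(u_{\alpha'}-u_\lambda)\big\rangle_\mu\int\sigma^\mu\le0,$$
where $\langle\,\cdot\,\rangle_\mu$ is the sum over chains $\mu\lessdot\alpha\lessdot\lambda$ with weights $a_\lambda$.

Since $\int\sigma^\mu\ge0$, it remains to show that each bracket is nonnegative. Fix $\mu$ and add a constant to $u$ so that $\langle u_\alpha\rangle_\mu=0$. Then $(u_\alpha)$ is $L_\mu$-orthogonal to $(1,\dots,1)$, on which $L_\mu$ is positive. So $\langle u_\alpha u_{\alpha'}\rangle_\mu\le0$. Now use the identity
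$$(x-z)(y-z)=(x+y-z)^2-xy-x(x-z)-y(y-z)$$
with $(x,y,z)=(u_\alpha,u_{\alpha'},u_\lambda)$. The last two terms sum to zero by \eqref{eq-laplace}, and the first two have nonnegative sums.
\end{proof}

To apply the proposition, recall that a nonnegative symmetric matrix of size at most 3 has at most one positive eigenvalue exactly when its principal $2\times2$ minors are nonpositive and, in size 3, its determinant is nonnegative. Forms in one variable impose no condition, and we do not list them.

\section{Dimension 4 realizable classes}

In this section, we prove Theorem \ref{thm-intro-dim4}.

\begin{theorem}\label{thm-dim4}
Let $\nu=a\sigma^4+b\sigma^{3,1}+c\sigma^{2,2}+d\sigma^{2,1,1}+e\sigma^{1,1,1,1}$ be a class in $G(k,n)$ with nonnegative rational coefficients. The following are equivalent:
\begin{enumerate}
\item $\nu$ is realizable;
\item $\nu$ is Lorentzian;
\item $b^2\ge a(c+d)$, $d^2\ge e(b+c)$ and $bd\ge ae$.
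\end{enumerate}
\end{theorem}

\begin{proof}
A Grassmannian is a face, based at the empty partition, of any Grassmannian with a larger box. We may therefore work in $G(4,8)$. We know that (1) implies (2).

Assume (2). The forms $L_{(2)}$ and $L_{(1,1)}$ have matrices
$$\begin{pmatrix}a&b\\b&c+d\end{pmatrix},\qquad\begin{pmatrix}b+c&d\\d&e\end{pmatrix},$$
which gives the first two inequalities. Their product gives the third when $bd>0$. If $bd=0$ and $ae>0$, they force $b=c=d=0$. In that case $\sigma_1\nu=a\sigma^3+e\sigma^{1,1,1}$ has positive definite $L_{(1)}$, a contradiction.

Now assume (3). If $c=0$, then $\nu$ comes from the face $\PP^3\times\PP^3$ based at $(1)$, with coefficients $(a,b,d,e)$, and Theorem \ref{thm-known}(1) applies. If $c>0$ and $d=0$, then $e=0$ and $\nu$ comes from the face $\PP^2\times\PP^2$ of $G(2,6)$ based at $(2)$. Its coefficients there are $(a,b,c)$, so the same theorem applies. The case $c>0$ and $b=0$ follows by passing to annihilators, which transposes partitions.

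We may thus assume that $b,c,d>0$. After scaling $\nu$, the numbers
$$b,\quad c,\quad d,\quad i=b-\frac{a(c+d)}b,\quad j=d-\frac{e(b+c)}d$$
are integers. By (3), we have $0\le i\le b$ and $0\le j\le d$. Set $N=b+c+d$.

\smallskip
\emph{The construction.}
On $\PP^5$, let $f=(f_1,f_2,f_3)$ be general forms of degree $b$ in the ideal generated by two general forms of degrees $b$ and $i$. Outside a set of codimension 3, their base scheme is a smooth complete intersection of codimension 2 and degree $bi$, which is empty if $i=0$. Choose $g=(g_1,g_2,g_3)$ in the same way, using $d$ and $j$.

Let $\mathcal V=\OO(d)\oplus\OO\oplus\OO\oplus\OO(-b)$, and let $p=(p_{uv})$ be a general section of $(\bigwedge^2\mathcal V)(b+c)$. Its components have degrees
$$\deg p_{12}=\deg p_{13}=N,\quad\deg p_{14}=c+d,\quad\deg p_{23}=b+c,\quad\deg p_{24}=\deg p_{34}=c.$$
Define
$$X=\{p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0\}\subset\PP^5.$$
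Varying $p_{12},p_{13},p_{14}$ and applying Bertini's theorem shows that $X$ is reduced and irreducible. On $X$ the section $p$ is decomposable and nowhere zero, so it defines a rank 2 subbundle $\mathcal U\subset\mathcal V|_X$.

Write $\CC^8=A\oplus B\oplus C$ with summands of dimensions $3,2,3$. View $g$ as a map $A\otimes\OO\to\OO(d)$ and $f$ as a map $\OO(-b)\to C\otimes\OO$. Where neither vanishes,
$$\mathcal V=(A\oplus B\oplus\im f)/\ker g.$$
The inverse image $W$ of $\mathcal U$ has rank 4, and it defines a rational map $\phi:X\dashrightarrow G(4,8)$. We claim that
\begin{equation}\label{eq-class}
\phi_*[X]=\kappa\nu,\qquad\text{where }\kappa=N^2(b+c)(c+d).
\end{equation}
This implies (1).

\smallskip
\emph{The class.}
Write $\phi_*[X]=\sum a_\lambda\sigma^\lambda$. Let $u$ be in the unipotent radical of the stabilizer of $A\subset A\oplus B$. It induces a unipotent automorphism of $\mathcal V$ defined on all of $\PP^5$. Replacing $p$ by $up$ preserves $X$ and replaces $\phi$ by $u\circ\phi$. The orbits of $C$ and of $B\oplus C$ under this group are dense in their Grassmannians, and $up$ is still general when $u$ is general. Hence we may assume that each of $C$ and $B\oplus C$ is in general position with respect to $\phi$.

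We restrict $\phi_*[X]$ to the face $\PP^2\times G(3,5)$ based at $(2)$. By Kleiman's theorem, the restriction is obtained from the locus $W\cap C\ne0$ by the map
$$W\longmapsto\big(W\cap C,\ (W+C)/C\big),$$
and it can be computed on the open set where $f,g\ne0$. The condition $W\cap C\ne0$ says that $\mathcal U$ contains the last summand of $\mathcal V$. The closure of this locus is therefore the smooth surface
$$T=\{p_{12}=p_{13}=p_{23}=0\},\qquad\deg T=N^2(b+c).$$

On $T$, the map to $\PP^2$ is given by $f$, and it has $bi\deg T$ simple base points. The map to $G(3,5)$ has, up to sign, the nonzero Pl\"ucker coordinates $p_{14}$, $g_lp_{24}$ and $g_lp_{34}$ for $l=1,2,3$. These have degree $c+d$. They have no common zero on $T$, since the general form $p_{14}$ does not vanish on the finite sets $T\cap\{g=0\}$ and $T\cap\{p_{24}=p_{34}=0\}$.

Let $H_1,H_2$ be the Pl\"ucker classes of the two factors. On the graph of the map from $T$, we obtain
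\begin{align*}
a_4&=H_1^2=(b^2-bi)\deg T=\kappa a,\\
a_{3,1}&=H_1H_2=b(c+d)\deg T=\kappa b,\\
a_{2,2}+a_{2,1,1}&=H_2^2=(c+d)^2\deg T=\kappa(c+d).
\end{align*}
The annihilator of $W$ arises from the same construction applied to $\mathcal V^*$. This exchanges $f$ with $g$, $(b,i)$ with $(d,j)$, and $p_{14}$ with $p_{23}$. Hence $a_{1,1,1,1}=\kappa e$ and $a_{2,1,1}=\kappa d$. This proves \eqref{eq-class} and the theorem.
\end{proof}

\begin{remark}\label{rem-integral}
The class $\sigma^4+3\sigma^{3,1}+8\sigma^{2,2}+\sigma^{2,1,1}$ in $G(3,7)$ satisfies (3) but is not realizable over $\ZZ$. Suppose it were. Since the class is primitive, restriction would give an irreducible surface in $\PP^2\times G(2,4)$ with $z^2=1$, $z\sigma_1=3$, $\sigma_1^2=9$ and $\sigma_{1,1}=1$, where $z$ is the hyperplane class. Then $\sigma_1\equiv3z$, so the surface maps isomorphically to $\PP^2$. A general section of $S^*$ would vanish at one point $x$ and give a nonsplit extension of $\mathcal I_x(3)$ by $\OO$. However, $\operatorname{Ext}^1(\mathcal I_x(3),\OO)=H^1(\mathcal I_x)^*=0$.
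\end{remark}

\section{Codimension 4 realizable classes}

In this section, we treat the codimension 4 classes that do not involve $\sigma_{1,1,1,1}$. These include all codimension 4 classes in $G(3,n)$.

\begin{theorem}\label{thm-codim4}
Let $\nu=a\sigma_4+b\sigma_{3,1}+c\sigma_{2,2}+d\sigma_{2,1,1}$ be a class in $G(k,n)$ with nonnegative rational coefficients. Then $\nu$ is realizable if and only if it is Lorentzian, if and only if $b^2\ge a\max(c,d)$.
\end{theorem}

\begin{proof}
We may work in $G(3,7)$. Using the face $\PP^2\times G(2,4)$ based at $(2)$, we replace $\nu$ by
$$\eta=az^2+bz\sigma_1+c\sigma_2+d\sigma_{1,1},$$
where $z$ is the hyperplane class. If $\eta$ is Lorentzian, the intersection matrices of $z$ and $\sigma_1$ on $\eta\sigma_2$ and on $\eta\sigma_{1,1}$ give $b^2\ge ac$ and $b^2\ge ad$.

Conversely, assume these inequalities. An automorphism of $G(2,4)$ exchanges $\sigma_2$ and $\sigma_{1,1}$, so we may suppose that $d=(1-j/m)c$ for integers $m\ge1$ and $0\le j\le m$. Write $G(2,4)=\{x_1y_1+x_2y_2+x_3y_3=0\}$, where the plane $\Pi=\{x_1=x_2=x_3=0\}$ has class $\sigma_{1,1}$. For a general linear form $l$, consider
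$$[x_1^jl^{m-j}:x_2^m:x_3^m]:G(2,4)\dashrightarrow\PP^2.$$
Away from $\Pi$, the base locus has codimension at least 3.

The fiber over a general point is cut out by $x_2^m=\alpha x_1^jl^{m-j}$ and $x_3^m=\beta x_2^m$. The second divisor is a union of $m$ hyperplane sections. On each of them, $x_1$ and $x_2$ vanish simply along $\Pi$, so the first equation vanishes to order $j$. Thus $\Pi$ occurs in the intersection with multiplicity $jm$. If $y$ is the hyperplane class of the target, pullback along the graph is therefore
$$1\mapsto1,\qquad y\mapsto m\sigma_1,\qquad y^2\mapsto m^2\sigma_2+(m^2-jm)\sigma_{1,1}.$$
This correspondence sends $az^2+(b/m)zy+(c/m^2)y^2$ to $\eta$. The former class is realizable by Theorem \ref{thm-known}(1).
\end{proof}

\begin{corollary}\label{cor-duality}
Let $r\ge4$, $k\ge3$ and $n\ge k+r$. Then $\sigma_r+\sigma_{r-1,1}+\sigma_{r-2,2}+\sigma_{r-2,1,1}$ is realizable in $G(k,n)$, and $\sigma^r+\sigma^{r-1,1}+\sigma^{r-2,2}+\sigma^{r-2,1,1}$ is not.
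\end{corollary}

\begin{proof}
Inserting degenerate rectangles exhibits $\PP^2\times G(2,4)$ as a face based at $(r-2)$. The first class is the image of $z^2+z\sigma_1+\sigma_2+\sigma_{1,1}$, which we have just realized. For the second class, $L_{(r-2)}$ has the positive definite matrix $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$.
\end{proof}

\section{Lorentzian classes that are not realizable}\label{sec-obstructions}

In this section, we exhibit five Lorentzian classes that are not realizable. All the negative cases of Theorem \ref{thm-main} will follow from them. We write $h=\sigma_1$, and $z$ denotes the hyperplane class of a projective space factor.

\subsection{An inequality for threefolds}
The following argument is an algebraic version of the method of inner parallel bodies in convex geometry (see \cite[Chapter 7]{Schneider}).

\begin{proposition}\label{prop-threefold}
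Let $T\subset\PP^3\times G(2,4)$ be an irreducible threefold on which the numbers
$$(a,b,c,d,e)=(z^3,\ z^2h,\ z\sigma_2,\ z\sigma_{1,1},\ \sigma_{2,1})$$
are positive. Then
\begin{equation}\label{eq-new}
\Big(b-\frac{(c+d)\min(c,d)}e\Big)^3\le b\big(b^2-a(c+d)\big).
\end{equation}
The class with $(a,b,c,d,e)=(8,8,6,2,3)$ is Lorentzian and is not a limit of realizable classes.
\end{proposition}

\begin{proof}
Replace $T$ by a resolution, and put $s=c+d=zh^2$ and $\tau=\min(c,d)/e$. By Bertini's theorem, there are a smooth irreducible surface $Y\in|h|$ and a smooth irreducible curve $C\subset Y$ cut out by a member of $|z|$. The classes $\sigma_2$ and $\sigma_{1,1}$ are nonnegative on effective divisors, so $iz-jh$ has no sections when $j>i\tau$. Restricting repeatedly, first to $Y$ and then to $C$, gives
$$h^0(T,iz)\le\sum_{0\le j\le i\tau}h^0(Y,iz-jh)\le\sum_{0\le j\le i\tau}\ \sum_{l\ge0}\big((i-l)b-js+1\big)_+,$$
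where $x_+=\max(x,0)$. Dividing by $i^3$ and letting $i\to\infty$, we find
$$\frac a6\le\int_0^\tau\frac{(b-ts)_+^2}{2b}\,dt=\frac{b^3-(b-\tau s)_+^3}{6bs}.$$
This implies \eqref{eq-new}.

For $(8,8,6,2,3)$, the left side of \eqref{eq-new} is $(8/3)^3$ and the right side is $0$. The forms $L_\mu$ have matrices
$$\begin{pmatrix}8&8\\8&8\end{pmatrix},\qquad\begin{pmatrix}8&6&2\\6&0&3\\2&3&0\end{pmatrix},$$
so the class is Lorentzian by Proposition \ref{prop-criterion}.
\end{proof}

By restriction to the face based at $(2)$, the inequality \eqref{eq-new} holds for every realizable class $a\sigma^5+b\sigma^{4,1}+c\sigma^{3,2}+d\sigma^{3,1,1}+e\sigma^{2,2,1}$ with positive coefficients.

\subsection{Equality in the Hodge index theorem}
The next lemma is a variant of results of Luo \cite{Luo} and of Ravindra and Srinivas \cite{RS}. We prove the form that we need.

\begin{lemma}\label{lem-equality}
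Let $T$ be a smooth variety of dimension $m\ge3$, let $\pi:T\to\PP^m$ be generically finite, and let $H=\pi^*\OO(1)$. Let $N$ be a nef divisor with $H^{m-1}N=tH^m$ and $H^{m-2}N^2=t^2H^m$. Then $tH-N$ is numerically equivalent to an effective $\QQ$-divisor $F$ with $\dim\pi(F)\le m-3$.
\end{lemma}

\begin{proof}
Let $T_2\subset\dots\subset T_m=T$ be the inverse images of a general flag of linear spaces, with $\dim T_j=j$. They are smooth and irreducible. By the Hodge index theorem, $tH-N$ is numerically trivial on $T_2$. Kawamata--Viehweg vanishing gives $H^2(T_j,-H)=0$ for $j\ge3$, so $\operatorname{Pic}^0(T)\to\operatorname{Pic}^0(T_2)$ is surjective. Hence there is a line bundle $L$, numerically a positive multiple of $tH-N$, whose restriction to $T_2$ is trivial.

We claim that $H^1(T_j,L-iH)=0$ for all $i\ge1$ and $j\ge2$. Kawamata--Viehweg vanishing gives this for $j=2$. It also gives it for $i\gg0$, because $N$ is nef. The claim follows by induction on $j$ and descending induction on $i$ from the exact sequence
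$$H^1(T_j,L-(i+1)H)\to H^1(T_j,L-iH)\to H^1(T_{j-1},L-iH).$$
Taking $i=1$, we see that a nowhere vanishing section of $L$ on $T_2$ lifts to $T$. The image under $\pi$ of its zero divisor misses a plane, so it has dimension at most $m-3$.
\end{proof}

\begin{proposition}\label{prop-P3}
The four-dimensional class on $\PP^3\times G(2,4)$ with
$$(z^3h,\ z^2\sigma_2,\ z^2\sigma_{1,1},\ z\sigma_{2,1},\ \sigma_{2,2})=(2,2,1,2,1)$$
is Lorentzian and not realizable.
\end{proposition}

\begin{proof}
The class is Lorentzian because the forms $L_\mu$ have matrices
$$\begin{pmatrix}0&2\\2&3\end{pmatrix},\quad\begin{pmatrix}2&2\\2&1\end{pmatrix},\quad\begin{pmatrix}1&2\\2&1\end{pmatrix},\quad\begin{pmatrix}2&2&1\\2&0&2\\1&2&0\end{pmatrix}.$$

Suppose that $X$ is a resolution of a fourfold representing a multiple of it. Let $\Gamma\subset\PP^1\times\PP^1\times G(2,4)$ be the blowup of a Schubert divisor at its vertex, and let $x,y$ be the hyperplane classes of the two lines. The classes $1,x,y,xy$ on $\Gamma$ push forward to $h,\sigma_2,\sigma_{1,1},\sigma_{2,1}$. Let $T$ be a general intersection of $\Gamma$ and $X$ over $G(2,4)$. It is a smooth threefold on which, up to a common positive factor,
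$$z^3=z^2x=zxy=zhx=zhy=2,\qquad z^2y=hxy=1.$$
Lemma \ref{lem-equality} applies with $H=z$, $N=x+2y$ and $t=2$. It gives an effective $F\equiv2z-x-2y$ whose components map to points of $\PP^3$. We have
$$Fh(x-y)=-hxy\ne0.$$

We now show that $Ph(x-y)=0$ for every component $P$ of $F$, which is a contradiction. This is clear if $P$ lies over the vertex. Otherwise, $P$ maps onto a surface in a fiber of $X\to\PP^3$. This surface lies in a component $E$ of the locus where the fibers of $X\to\PP^3$ have dimension at least 2. That locus is a proper closed subset of $X$, and it does not depend on the translate of $\Gamma$. By Lemma \ref{lem-kleiman}, $E$ is a divisor and $P$ is a general intersection of $\Gamma$ and $E$. Therefore $Ph(x-y)$ is a multiple of $\int_Eh(\sigma_2-\sigma_{1,1})$. This vanishes, since $h\sigma_2=h\sigma_{1,1}$ on $G(2,4)$.
\end{proof}

In the remaining cases, we apply Lemma \ref{lem-equality} to the evaluation map $\pi:\PP(S)\to\PP^{n-1}$ of a family of linear spaces. Recall that $H^{k-1+i}$ pushes forward to $\sigma_i$ on the base of the family.

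\begin{proposition}\label{prop-P2}
The four-dimensional class on $\PP^2\times G(2,5)$ with
$$(z^2\sigma_2,\ z^2\sigma_{1,1},\ z\sigma_3,\ z\sigma_{2,1},\ \sigma_{3,1},\ \sigma_{2,2})=(1,1,4,2,2,1)$$
is Lorentzian and not realizable.
\end{proposition}

\begin{proof}
The class is Lorentzian because the forms $L_\mu$ have matrices
$$\begin{pmatrix}1&2\\2&3\end{pmatrix},\quad\begin{pmatrix}0&1&1\\1&4&2\\1&2&0\end{pmatrix},\quad\begin{pmatrix}1&4&2\\4&0&2\\2&2&1\end{pmatrix}.$$

Suppose that $X$ is a resolution of a fourfold representing a multiple of it. The inverse image $X_\ell$ of a general line $\ell\subset\PP^2$ is a smooth irreducible threefold. Put $N=2z+h$. On $\PP(S)$ over $X_\ell$, the numbers $(H^4,H^3N,H^2N^2)$ are proportional to $(4,8,16)$. Lemma \ref{lem-equality} gives an effective divisor of degree 2 on the fibers whose image in $\PP^4$ has dimension at most 1. So all the lines parameterized by $X_\ell$ meet a variety $B_\ell\subset\PP^4$ of dimension at most 1.

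Fix a general point $p\in\PP^2$, and let $Y\subset G(2,5)$ be the image of a component of the fiber of $X$ over $p$. By Lemma \ref{lem-kleiman}, $[Y]$ is a positive multiple of $\sigma^2+\sigma^{1,1}$. Hence the lines of $Y$ sweep out a threefold and have no common point. By the first property, the closed set $\Phi$ of points lying on infinitely many of them has dimension at most 1.

Let $\ell$ be a general line through $p$. The lines of $Y$ meet $B_\ell$ and have no common point. So $B_\ell$ is a curve whose general point lies on infinitely many of them, that is, $B_\ell\subset\Phi$. The threefolds $X_\ell$ for such $\ell$ cover a dense subset of $X$, so every line parameterized by $X$ meets $\Phi$. A general plane in $\PP^4$ misses $\Phi$ and thus contains none of these lines. This contradicts $\int_X\sigma_{2,2}>0$.
\end{proof}

\subsection{The Grassmannians $G(3,7)$ and $G(4,8)$}
We begin by describing two kinds of extremal families in $\PP^5$.

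\begin{lemma}\label{lem-plane}
Let $Y$ be an irreducible threefold in $G(3,6)$ of class $a\sigma^3+b\sigma^{2,1}+c\sigma^{1,1,1}$, or an irreducible fourfold in $G(2,6)$ of class $a\sigma^4+b\sigma^{3,1}+c\sigma^{2,2}$. Assume that $b^2=ac$ and $0<b<a$. Then there is a plane $\Pi\subset\PP^5$ such that:
\begin{enumerate}
\item a general member of $Y$ meets $\Pi$ in a line in the first case, and in a point in the second;
\item the members of $Y$ through a general point $p\in\PP^5$ span the three-dimensional space $\langle p,\Pi\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=b/a$, so that $0<\rho<1$, and replace $Y$ by a resolution. In both cases, on $\PP(S)$ we have
$$(H^5,H^4h,H^3h^2)=(a,\ a+b,\ a+2b+c)=a\big(1,\ 1+\rho,\ (1+\rho)^2\big).$$
Lemma \ref{lem-equality} gives an effective $F\equiv(1+\rho)H-h$ such that $B=\pi(F)$ has dimension at most 2. The degree of $F$ on the fibers over $Y$ is $1+\rho$.

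\smallskip
\emph{Planes.}
Let $\Pi$ be the image of a component of $F$ that dominates $Y$. Every plane of $Y$ contains a curve of $\Pi$. Since $c>0$, a general hyperplane contains a general member of $Y$. Hence $\Pi$ is a surface, and its general hyperplane section, being irreducible, lies in a general member of $Y$. If $\Pi$ were not a plane, it would span a $\PP^3$ containing all the members of $Y$, contrary to $a>0$. This proves (1).

The integers $a,b$ satisfy $a>b\ge1$. So at least two distinct planes of $Y$ pass through $p$. They lie in $\langle p,\Pi\rangle$ by (1), and therefore span it.

\smallskip
\emph{Lines, part (1).}
A general line of $Y$ is not contained in $B$, since $a>0$. Suppose that it meets $B$ in two distinct points. After a generically finite base change, these points define generically distinct line subbundles $\ell_1,\ell_2\subset S$. Put $x_i=-c_1(\ell_i)$. Then $x_1+x_2-h$ is effective, $x_i^3=0$, and $\sigma_{1,1}=x_i(h-x_i)$. It follows that $x_ih\sigma_{1,1}=\sigma_{1,1}^2$. Since $h\sigma_{1,1}$ is nonnegative on effective divisors, $h^2\sigma_{1,1}\le2\sigma_{1,1}^2$. This says that $b+c\le2c$, contrary to $\rho<1$.

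So a general line meets $B$ exactly once. After blowing up $Y$, this point defines a line subbundle $\ell\subset S$. Put $x=-c_1(\ell)$. Then $x^3=0$ and $x^2h^2=\sigma_{1,1}^2=c$, so $\ell$ maps $Y$ onto a surface $\Pi\subset B$.

The divisor $\PP(\ell)$ has class $H-h+x$. The divisor $F$ is the sum of $(1+\rho)\PP(\ell)$ and the pullback of an effective $\QQ$-divisor $E$ on $Y$. Thus
$$E\equiv\rho h-(1+\rho)x,\qquad Ex^2h=\rho c>0.$$
The lines parameterized by $E$ lie in $B$, and the inequality shows that infinitely many of them pass through a general point of $\Pi$. Such a point lies on no other component of $B$. So $\Pi$ is a cone with vertex at its general point, that is, a plane.

\smallskip
\emph{Lines, part (2).}
Let $\Pi'$ be a general plane. The irreducible surface $\pi^{-1}(\Pi')$ misses $F$, and in particular it misses $\PP(\ell)$. On it we therefore have $h\equiv(1+\rho)H$ and $x\equiv\rho H$. Let $\Sigma$ be the normalization of its image in $\Pi'\times\Pi$. Since $H+x\equiv(1+\rho)H$ is ample on $\Sigma$, the map $\Sigma\to\Pi'$ is finite.

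For general $p\in\Pi'$, the points where the lines through $p$ meet $\Pi=\PP(\CC^3)$ span a subspace $R_p\subset\CC^3$, say of dimension $s$. We must show that $s=3$. The spaces $R_p$ define a saturated subsheaf $\mathcal R\subset\OO_{\Pi'}^3$, which is locally free because $\Pi'$ is a smooth surface.

On $\Sigma$, the inclusion $\ell\to\OO^3$ factors through the pullback of $\mathcal R$ outside a finite set, hence everywhere by normality. The resulting map $\ell\to\mathcal R$ vanishes nowhere, so $c_s(\mathcal R\otimes\ell^*)=0$. If $s=1$ or $s=2$, this reads
$$\rho+c_1(\mathcal R)=0\qquad\text{or}\qquad\rho^2+c_1(\mathcal R)\rho+c_2(\mathcal R)=0,$$
where the Chern classes of $\mathcal R$ are integers. The rational number $\rho$ would then be an integer, contrary to $0<\rho<1$.
\end{proof}

\begin{proposition}\label{prop-rigid}
Let $m\in\{1,2\}$, let $\dim V=6+m$, and let $X\subset G(4,V)$ be irreducible. For $U\in G(m,V)$, set
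$$X_U=\{W/U\mid W\in X,\ U\subset W\}\subset G(4-m,6).$$
Suppose that for general $U$, the class of $X_U$ satisfies the hypotheses of Lemma \ref{lem-plane}. Then there is a three-dimensional subspace $R\subset V$ with $\dim W\cap R\ge3-m$ for all $W\in X$.
\end{proposition}

\begin{proof}
We first check that $X_U$ is irreducible. Since $a>0$, a general $(m+1)$-dimensional subspace lies in a member of $X$. Consider the Stein factorization $\PP(S)\to P'\to\PP V$ of the evaluation map over a resolution of $X$. A general line in $\PP V$ lifts to $P'$, and its inverse image in $P'$ is irreducible by Bertini's theorem. Hence $P'\to\PP V$ has degree 1, and the members of $X$ containing a general vector form an irreducible family. If $m=2$, apply the same argument again to this family.

Lemma \ref{lem-plane} now assigns to a general $U$ a subspace $P(U)\supset U$ of dimension $m+3$. By part (2), for a general $U'\supset U$ of dimension $m+1$, the members of $X$ containing $U'$ span the $(m+4)$-dimensional space $U'+P(U)$. Intersecting two such spans recovers $P(U)$, so $P$ is a rational map. If $U_1,U_2$ are general hyperplanes of a general $U'$, then $P(U_1)$ and $P(U_2)$ lie in the same span. They therefore meet in codimension at most 1.

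We use a standard fact. If subspaces of dimension $d$ pairwise meet in codimension at most 1, then they share a $(d-1)$-dimensional subspace or lie in a $(d+1)$-dimensional one. The families below span $V$, which excludes the second alternative.

For a general $v\in\PP V$, we define a four-dimensional space $P_1(v)\supset v$. If $m=1$, take $P_1(v)=P(v)$. If $m=2$, take the common subspace of the $P(U)$ with $U\supset v$ general. In the latter case, $P_1(v)$ and $P_1(v')$ lie in the five-dimensional space $P(v+v')$. So in both cases the spaces $P_1(v)$ pairwise meet in codimension at most 1, and they share a three-dimensional subspace $R$. Consequently $P(U)=U\oplus R$ for general $U$.

Finally, choose a general pair $U\subset W$ with $W\in X$. By Lemma \ref{lem-plane}(1), the space $W\cap P(U)=U\oplus(W\cap R)$ has dimension 3. The conclusion for all $W$ follows by semicontinuity.
\end{proof}

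\begin{corollary}\label{cor-rigid}
The following classes are Lorentzian and not realizable:
\begin{enumerate}
\item $8\sigma^{3,3}+4\sigma^{3,2,1}+2\sigma^{3,1,1,1}+\sigma^{2,2,2}+\sigma^{2,2,1,1}$ in $G(4,7)\cong G(3,7)$;
\item $8\sigma_4+4\sigma_{3,1}+2\sigma_{2,2}+2\sigma_{2,1,1}+\sigma_{1,1,1,1}$ in $G(4,8)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For each class, two of the forms $L_\mu$ have matrix $\left(\begin{smallmatrix}8&4\\4&2\end{smallmatrix}\right)$. The remaining matrices are
$$\begin{pmatrix}0&4&2\\4&1&1\\2&1&0\end{pmatrix}\ \text{ for (1)},\qquad
\begin{pmatrix}4&2\\2&1\end{pmatrix},\ \begin{pmatrix}2&2\\2&1\end{pmatrix},\ \begin{pmatrix}0&2&2\\2&0&4\\2&4&0\end{pmatrix}\ \text{ for (2)}.$$
So both classes are Lorentzian by Proposition \ref{prop-criterion}.

If a variety $X$ represents a multiple of either class, then $X_U$ has coefficients proportional to $(8,4,2)$, and Proposition \ref{prop-rigid} applies. In case (1), $X$ lies in the Schubert variety $\{\dim W\cap R\ge2\}$ of class $\sigma^{3,3,1,1}$. Its class then cannot involve $\sigma^{2,2,2}$. In case (2), every $W\in X$ meets $R$, so none lies in a general five-dimensional subspace. Its class then cannot involve $\sigma_{1,1,1,1}$. Both conclusions are contradictions.
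\end{proof}

\section{The classification}\label{sec-classification}

In this section, we prove Theorem \ref{thm-main}. We need one more construction.

\begin{lemma}\label{lem-221}
Every Lorentzian class of codimension 2 on $\PP^2\times\PP^2\times\PP^1$ is realizable.
\end{lemma}

\begin{proof}
Let $x,y,z$ be the hyperplane classes, and write the class as $ax^2+bxy+cy^2+dxz+eyz$. The forms $L_\mu$ give
$$ac\le b^2,\qquad ae\le2bd,\qquad cd\le2be.$$
If $bde=0$, these inequalities show that the class is divisible by $x$, $y$ or $z$, or is pulled back from $\PP^2\times\PP^2$. It is then realizable by Lemma \ref{lem-kleiman} or Theorem \ref{thm-known}(1).

Suppose that $bde>0$. Rescaling $x,y,z$ by positive rational numbers is a correspondence, so we may assume that $b=d=e=1$. Then $a,c\le2$ and $ac\le1$. Hence there is a rational $\rho\in[1/2,2]$ with $a\le\rho$ and $c\le1/\rho$. For rational $0\le t\le1$, the map $(1,x,x^2)\mapsto(1,x,tx^2)$ is a correspondence by Theorem \ref{thm-known}(1), and the same holds for $y$. It therefore suffices to treat $(a,c)=(\rho,1/\rho)$.

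Choose integers $i,j\ge0$ with $\rho=(i+2j)/(2i+j)$. Let $f_1,f_2,f_3$ and $g_1,g_2,g_3$ be general binary forms of degrees $i$ and $j$. The matrices $\operatorname{diag}(f_1/g_1,f_2/g_2,f_3/g_3)$ form a family of automorphisms of $\PP^2$ parameterized by an open subset of $\PP^1$. The image of a general point traces a curve of degree $i+2j$, and its inverse image traces a curve of degree $2i+j$. So the closure of the union of the graphs has class
$$x^2+xy+y^2+(2i+j)xz+(i+2j)yz.$$
Rescaling to $b=d=e=1$ gives $(a,c)=(\rho,1/\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We use Lemma \ref{lem-lorentzian} throughout to pass between a Grassmannian and its faces.

\smallskip
\emph{The listed cases.}
There is nothing to prove if $k=1$, $r=0$ or $q=0$. If $k=2$, all partitions of size $r$ lie in a face $\PP^i\times\PP^j$ based at $(\lceil r/2\rceil)$. Partitions of size 1, 2 or 3 are hooks, and lie in the face $\PP^{n-k-1}\times\PP^{k-1}$ based at $(1)$. So Corollary \ref{cor-two} covers $k=2$, $r\le3$ and $q\le3$. Theorem \ref{thm-dim4} covers $r=4$, and Theorem \ref{thm-codim4} covers $k=3$ and $q=4$.

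In case (4), all partitions of size 5 lie in the face based at $(2,1)$ with three factors. This face is $\PP^2\times\PP^1\times\PP^1$ for $G(3,7)$ and $\PP^2\times\PP^1\times\PP^2$ for $G(4,8)$. The classes in question correspond to classes of dimension 2 or codimension 2 on it. Theorem \ref{thm-known}(2) and Lemma \ref{lem-221} cover all of these.

\smallskip
\emph{The other cases.}
Let $\mathcal B(k,n)$ be the set of $r$ for which $G(k,n)$ has a Lorentzian class of dimension $r$ that is not realizable. A face based at $\mu$ turns such a class of dimension $r$ into one of dimension $r+|\mu|$. In particular, adding a column or a row to the box gives
\begin{equation}\label{eq-shift}
\mathcal B(k,n)+\{0,k\}\subset\mathcal B(k,n+1),\qquad\mathcal B(k,n)+\{0,n-k\}\subset\mathcal B(k+1,n+1).
\end{equation}

First let $k=3$. For $n=6$, every $r$ is listed. For $n=7$, the only unlisted value is $r=6$, which lies in $\mathcal B(3,7)$ by Corollary \ref{cor-rigid}(1). For $n=8$, the product $\PP^3\times G(2,4)$ is a face based at $(2)$ and, with its factors reversed, at $(3,3)$. Propositions \ref{prop-threefold} and \ref{prop-P3} then give $5,6,9,10\in\mathcal B(3,8)$. Likewise $\PP^2\times G(2,5)$ is a face based at $(3)$ and at $(2,2)$, so Proposition \ref{prop-P2} gives $7,8\in\mathcal B(3,8)$. By \eqref{eq-shift} and induction, $\mathcal B(3,n)$ contains every $r$ with $5\le r\le3(n-3)-5$ when $n\ge8$.

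Next consider $G(4,8)$. From $6\in\mathcal B(3,7)$ we get $6,10\in\mathcal B(4,8)$, and Corollary \ref{cor-rigid}(2) gives $12\in\mathcal B(4,8)$. The space $\PP^3$ is a face of $\PP^4$ in two ways. So Propositions \ref{prop-threefold} and \ref{prop-P3} give nonrealizable Lorentzian classes of dimensions 3, 4 and 5 on $\PP^4\times G(2,4)$. Pullback along a double cover $G(2,4)\to\PP^4$ is a correspondence, and half the pushforward is a left inverse. Hence $G(2,4)\times G(2,4)$ has such classes in the same dimensions. This product is a face of $G(4,8)$ based at $(2,2)$, so $7,8,9\in\mathcal B(4,8)$. These are all the unlisted values for $G(4,8)$.

Applying \eqref{eq-shift} to $\mathcal B(4,8)$ shows that $\mathcal B(4,9)$ contains $6,\dots,14$ and $16$. Applying it to $\mathcal B(3,8)$ adds $5$ and $15$. Every remaining box is obtained from the $4\times5$ box by adding columns and rows. By \eqref{eq-shift} and induction, $\mathcal B(k,n)$ then contains every $r$ with $5\le r\le k(n-k)-4$. This accounts for all the unlisted cases.
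\end{proof}

\end{document}
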